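\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\HV}{\mathcal H_{\rm V}}
\newcommand{\HIII}{\mathcal H_{\rm III}}
\newcommand{\Hseven}{\mathcal H_{\rm III}^{D_7}}
\newcommand{\Height}{\mathcal H_{\rm III}^{D_8}}

\title{Symmetric Laurent Polynomials and Faithfulness of the\\
Basic Representation for Confluent Cherednik Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mazzocco's theorem that the basic representations of the confluent
Cherednik algebras $\HV$, $\HIII$, $\Hseven$ and $\Height$ are faithful when $q$ is not a root
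of unity. One induction on the length of words covers all four algebras. It rests on the fact
that every Laurent polynomial is the sum of one invariant under $z\mapsto z^{-1}$ and one
invariant under $z\mapsto qz^{-1}$.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 20C08; 33D80.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof that four confluent Cherednik algebras act faithfully on
the ring $\A=\mathbb C[z,z^{-1}]$ of Laurent polynomials. The algebras were introduced by
Mazzocco~\cite{M1} as degenerations of the Cherednik algebra of type $\check{C_1}C_1$
\cite{NS,Sa}, and their faithful representations are the main result of~\cite{M2}. Each is a
unital $\mathbb C$-algebra with generators $T_0$, $T_1$, $X^{\pm1}$. In the normalisation
of~\cite{M2} the relations are the following.
\begin{itemize}\itemsep=0pt
\item For $\HV$:
\begin{gather}
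T_0(T_0+1)=0,\qquad qT_0X^{-1}+c=X(T_0+1),\label{V0}\\
(T_1+ab)(T_1+1)=0,\qquad (T_1X+a)(T_1X+b)=0.\label{V1}
\end{gather}
\item For $\HIII$: relations \eqref{V1} and
\begin{gather}
T_0^2=0,\qquad qT_0X^{-1}+1=XT_0.\label{III0}
\end{gather}
\item For $\Hseven$: relations \eqref{III0} and
\begin{gather}
T_1(T_1+1)=0,\qquad T_1X+a=X^{-1}(T_1+1).\label{D1}
\end{gather}
\item For $\Height$: relations \eqref{III0} and \eqref{D1} with $a=0$.
\end{itemize}

To prove faithfulness (Theorems~\ref{th:V} and~\ref{th:D} below) we shift $T_0$ and $T_1$ by
constants, so that they annihilate the subrings $\A_0$ and $\A_1$ of Laurent polynomials
invariant under $z\mapsto qz^{-1}$ and $z\mapsto z^{-1}$ respectively. Since $\A=\A_0+\A_1$, an
operator that annihilates both subrings is zero. This turns an expression annihilating one
subring into a shorter expression annihilating the other, and the result follows by induction.

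Earlier proofs are of two kinds. In \cite{M2}, following Koornwinder's treatment of the
Askey--Wilson case \cite[Theorem~5.3]{K}, one constructs four families of non-symmetric basic
hypergeometric polynomials, computes the action on them and compares extreme coefficients. The
final linear independence is argued there for generic parameters. The second kind goes through
the affine Weyl group. Sahi \cite[Theorem~3.2]{Sa} treats the parameters as indeterminates and
specialises them so that the Hecke operators become group elements. For numerical parameters
one extends scalars to rational functions, shows that products of Hecke operators are
triangular combinations of group elements, checks that these elements act by distinct
automorphisms, and applies Dedekind's lemma on the independence of automorphisms. See
\cite[Section~3]{Ch} and \cite[Chapter~4]{Mac}, and \cite{KK,CO} for related results on
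nil-Hecke algebras. This last argument can be adapted to the confluent algebras, and it is the
shortest earlier route that we know.

We share with these proofs the standard step of moving the powers of $X$ to the left
(Lemma~\ref{lm:order}; compare the proof of \cite[Theorem~3.2]{Sa}, \cite[Proposition~5.1]{K} and
\cite[Lemma~4.3]{M2}). Everything after that step is replaced by Lemma~\ref{lm:descent}, which
needs no special polynomials, no extension of scalars, no expansion in the Weyl group and no
independence theorem. The subrings $\A_i$ appear as eigenspaces in
\cite[Propositions~3.1 and~3.2]{K}, and the equality $\A=\A_0+\A_1$ is implicit in the bases of
\cite[Section~3]{K} and \cite[Section~6.6]{Mac}. The alternation between two subspaces is in
the spirit of the ping-pong lemma for free products. We have not seen this induction used to
prove faithfulness. No result from the literature is assumed below.

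\section{Divided differences and basic representation of
$\boldsymbol{\mathcal H(g_0,g_1)}$}\label{se:general}

Let $q\neq0$, and put $q_0=q$, $q_1=1$. For $i=0,1$ and $f\in\A$ define
\begin{gather*}
(s_if)[z]:=f\big[q_iz^{-1}\big],\qquad
\A_i:=\{f\in\A\mid s_if=f\},\qquad
\partial_if:=\frac{f-s_if}{z-q_iz^{-1}}.
\end{gather*}
The divided difference $\partial_if$ is a Laurent polynomial, because $x-y$ divides
$f[x]-f[y]$. It lies in $\A_i$, because $s_i$ changes the sign of both numerator and
denominator. Clearly $\partial_i$ annihilates $\A_i$, and
\begin{gather}\label{leibniz}
\partial_i(pf)=(s_ip)\,\partial_if+(\partial_ip)\,f,\qquad
\partial_iz=1,\qquad \partial_iz^{-1}=-q_i^{-1}.
\end{gather}

\begin{Definition}
Given $g_0,g_1\in\A$, let $\HH(g_0,g_1)$ be the algebra with generators $U_0$, $U_1$,
$X^{\pm1}$ and relations
\begin{gather}\label{rel}
U_i^2=(\partial_ig_i)[X]\,U_i,\qquad U_iX=q_iX^{-1}U_i+g_i[X],\qquad i=0,1.
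\end{gather}
\end{Definition}

Multiplying by $X$ on the left and by $X^{-1}$ on the right, we can also write the second
relation as
\begin{gather}\label{rel2}
XU_i=q_iU_iX^{-1}+g_i[X].
\end{gather}
From now on we abbreviate the element $p[X]$ to $p$. In this section the action of an element
$h$ on $f\in\A$ is written $h\cdot f$, to distinguish it from a product in the algebra.

\begin{Theorem}\label{th:general}
Suppose that $q\ne0$ is not a root of unity and that $g_0,g_1\neq0$. Then
\begin{gather}\label{action}
U_i\cdot f:=g_i\,\partial_if,\qquad X\cdot f:=zf
\end{gather}
defines a faithful representation of $\HH(g_0,g_1)$ on $\A$.
\end{Theorem}

The operators \eqref{action} satisfy \eqref{rel}, since \eqref{leibniz} and $\partial_i^2=0$
give
\begin{gather*}
\partial_i(g_i\partial_if)=(\partial_ig_i)\,\partial_if,\qquad
\partial_i(zf)=q_iz^{-1}\partial_if+f.
\end{gather*}
Faithfulness will follow from two lemmata. By a \emph{word} we mean a product of the letters
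$U_0$, $U_1$ in which they alternate; the empty word is $1$. There are two words of each
positive length, one ending in $U_0$ and one in $U_1$. Let $\F_n$ be the set of sums
$\sum p_VV$, where $p_V\in\A$ and $V$ runs over the words of length at most $n$, and let
$\F_{-1}=0$.

\begin{Lemma}\label{lm:order}
The algebra $\HH(g_0,g_1)$ is the union of the $\F_n$. For every word
$W=U_{i_1}\cdots U_{i_n}$ and every $p\in\A$,
\begin{gather}\label{move}
Wp\in(s_{i_1}\cdots s_{i_n}p)\,W+\F_{n-1}.
\end{gather}
In particular $\F_np\subseteq\F_n$.
\end{Lemma}

\begin{proof}
We have $U_ip\in(s_ip)U_i+\A$. Indeed, this holds for $p=z^{\pm1}$ by \eqref{rel} and
\eqref{rel2}, and it passes to products and linear combinations. Moreover, if $V$ is a word,
then $U_iV$ is either a word or equal to $(\partial_ig_i)V$. Hence
$U_i\F_n\subseteq\F_{n+1}$. The union of the $\F_n$ is therefore a left ideal containing $1$,
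and \eqref{move} follows by adding the letters of $W$ one at a time on the left.
\end{proof}

\begin{Lemma}\label{lm:descent}
Let $i\in\{0,1\}$, let $W$ be a word of length $n$ that does not end in $U_i$, and let
$p\in\A$. If some $h\in pW+\F_{n-1}$ annihilates $\A_i$, then $p=0$.
\end{Lemma}

\begin{proof}
Observe first that
\begin{gather}\label{sum}
\A=\A_0+\A_1.
\end{gather}
Indeed $1\in\A_0$, and for $m\geq1$ the elements $z^m+q^mz^{-m}\in\A_0$ and
$z^m+z^{-m}\in\A_1$ have the same span as $z^m$ and $z^{-m}$, because $q^m\neq1$.

We use induction on $n$, for both values of $i$ at once. If $n=0$, then $p=h\cdot1=0$. If
$n\geq1$, write $W=W'U_j$ with $j=1-i$, and sort the terms of $h$ by their last letter:
\begin{gather*}
h=r+h'U_j+h''U_i,\qquad r\in\A,\qquad h'\in pW'+\F_{n-2}.
\end{gather*}
Acting on $1$ gives $r=0$. Since $h$ and $U_i$ annihilate $\A_i$, so does $h'U_j$. But $h'U_j$
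also annihilates $\A_j$, so by \eqref{sum} it annihilates all of $\A$.

For $f\in\A_j$ we have $U_j\cdot(zf)=g_jf$. Therefore $h'g_j$ annihilates $\A_j$. By
Lemma~\ref{lm:order},
\begin{gather*}
h'g_j\in p\,\tilde g\,W'+\F_{n-2},
\end{gather*}
where $\tilde g$ is the image of $g_j$ under an automorphism of $\A$, so that $\tilde g\neq0$.
The word $W'$ has length $n-1$ and does not end in $U_j$. By induction $p\tilde g=0$, and hence
$p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{lm:order} every element of the algebra is a finite sum $\sum p_VV$. Suppose that
such a sum acts as zero, although not all $p_V$ vanish. Let $W$ be a word of maximal length $n$
with $p_W\neq0$, and choose $i$ so that $W$ does not end in $U_i$. Delete from the sum the terms
ending in $U_i$, each of which annihilates $\A_i$. What remains annihilates $\A_i$ and lies in
$p_WW+\F_{n-1}$. Lemma~\ref{lm:descent} gives $p_W=0$, a contradiction.
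\end{proof}

\begin{Remark}
The proof also shows that the elements $X^kW$, with $k\in\mathbb Z$ and $W$ a word, form a
basis of $\HH(g_0,g_1)$. The assumption that $q$ is not a root of unity was used only
in~\eqref{sum}.
\end{Remark}

\section{Basic representations of $\boldsymbol{\mathcal H_{\rm V}}$ and
$\boldsymbol{\mathcal H_{\rm III}}$}\label{se:V}

It remains to recognise the confluent algebras among the $\HH(g_0,g_1)$. The following
statement contains Theorems~2.2 and~3.2 of~\cite{M2}.

\begin{Theorem}\label{th:V}
Let $q,a,b\neq0$, with $q$ not a root of unity, and let $c$ be arbitrary. Let $X$ act on $\A$ as
multiplication by $z$, and put
\begin{gather}\label{T1}
(T_1f)[z]:=\frac{(a+b)z-(1+ab)}{1-z^2}\,f[z]+\frac{(1-az)(1-bz)}{1-z^2}\,f\big[z^{-1}\big].
\end{gather}
These operators give a faithful representation of $\HV$ when combined with
\begin{gather}\label{T0V}
(T_0f)[z]:=\frac{(z-c)z}{q-z^2}\big(f[z]-f\big[qz^{-1}\big]\big),
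\end{gather}
and a faithful representation of $\HIII$ when combined with
\begin{gather}\label{T0III}
(T_0f)[z]:=-\frac{z}{q-z^2}\big(f[z]-f\big[qz^{-1}\big]\big).
\end{gather}
\end{Theorem}

\begin{proof}
Put $T_0=U_0$. For $g_0=c-z$ we have $\partial_0g_0=-1$, so the relations for $i=0$, with the
second in the form \eqref{rel2}, are \eqref{V0}. The operator $g_0\partial_0$ is \eqref{T0V}.
For $g_0=1$ we have $\partial_0g_0=0$, the relations are \eqref{III0}, and the operator is
\eqref{T0III}.

Next put $T_1=U_1-ab$ and
\begin{gather*}
g_1=z^{-1}(1-az)(1-bz)=z^{-1}-(a+b)+abz.
\end{gather*}
The operator $g_1\partial_1-ab$ is \eqref{T1}. Since $\partial_1g_1=ab-1$, the relations
\eqref{rel} for $i=1$ read
\begin{gather}\label{cross}
(T_1+ab)(T_1+1)=0,\qquad T_1X+a+b=X^{-1}(T_1+1+ab).
\end{gather}
The first of them says that $T_1(T_1+1+ab)=-ab$. It implies that $T_1$ is invertible, because
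$ab\neq0$, and that
\begin{gather*}
(T_1X+a)(T_1X+b)=T_1X\big(T_1X+a+b-X^{-1}(T_1+1+ab)\big).
\end{gather*}
Hence \eqref{cross} is equivalent to \eqref{V1}. Thus $\HV=\HH(c-z,g_1)$ and
$\HIII=\HH(1,g_1)$, and Theorem~\ref{th:general} applies to both.
\end{proof}

\section{Basic representations of $\boldsymbol{\mathcal H_{\rm III}^{D_7}}$ and
$\boldsymbol{\mathcal H_{\rm III}^{D_8}}$}

The last two algebras are the subject of \cite[Theorem~4.2]{M2}, which we recover as follows.

\begin{Theorem}\label{th:D}
Let $q\neq0$ not be a root of unity, and let $a$ be arbitrary. Let $X$ act on $\A$ as
multiplication by $z$, let $T_0$ act by \eqref{T0III}, and put
\begin{gather}\label{T1D}
(T_1f)[z]:=\frac{az-1}{1-z^2}\big(f[z]-f\big[z^{-1}\big]\big).
\end{gather}
This is a faithful representation of $\Hseven$ and, when $a=0$, of $\Height$.
\end{Theorem}

\begin{proof}
Put $T_0=U_0$, $T_1=U_1$, $g_0=1$ and $g_1=z^{-1}-a$. As in Section~\ref{se:V}, the relations
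for $i=0$ are \eqref{III0} and $g_0\partial_0$ is \eqref{T0III}. Since $\partial_1g_1=-1$, the
relations \eqref{rel} for $i=1$ are \eqref{D1}, and $g_1\partial_1$ is \eqref{T1D}. Thus
$\Hseven=\HH(1,z^{-1}-a)$ and $\Height=\HH(1,z^{-1})$. As $g_1\neq0$ for every $a$,
Theorem~\ref{th:general} applies.
\end{proof}

\end{document}
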